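# Exact and rate-optimal inference for distributions and quantiles of individual treatment effects among compliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a randomized experiment with noncompliance, assignment changes the treatment only for the compliers, a group whose members and size are both unknown. Classical exact inference for this group assumes a constant effect or a binary outcome. We construct a confidence band for the distribution of individual effects among compliers that is valid in finite samples, for arbitrary real outcomes and any instrument strength. With $m$ compliers, the band falls short of the sharp bound by at most order $\sqrt{v\log\log v}/m$. Here $v$ counts the units outside the largest cell of a certain two-by-two table, and it can be far smaller than the sample size $n$. We prove that $\sqrt v/m$ is the minimax rate when $v$ is known, and that the iterated logarithm is unavoidable when it is not. We also determine what can be learned with fewer than $\sqrt n$ compliers. Under one-sided noncompliance, informative limits for effect quantiles still exist, and in a normal model our limit is optimal up to a vanishing additive error.

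## 1. Introduction

### 1.1. Treatment effect heterogeneity under noncompliance

Participants in an experiment often do not take the treatment assigned to them. The usual analysis uses the assignment as an instrument and targets the average effect among compliers (Imbens and Angrist 1994; Angrist et al. 1996). This average does not say whether most compliers benefit. Without restrictions on the outcomes, it also admits no informative finite-sample confidence limit, since one unobserved potential outcome can change it arbitrarily.

We study instead the share of compliers whose effect exceeds a given threshold, or equivalently the quantiles of their individual effects.

### 1.2. Superpopulation inference for compliers

The two marginal outcome distributions of compliers are identified (Imbens and Rubin 1997; Abadie 2002), but the distribution of their difference is not. Sharp bounds given the marginals go back to Makarov (1981). Fan and Park (2010) developed large-sample inference for these bounds, and Frandsen and Lefgren (2021) tightened them under a dependence assumption.

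For compliers, estimating the marginals requires division by an estimated compliance rate. Standard large-sample approximations therefore become unreliable when the instrument is weak.

### 1.3. Finite population inference for compliers

Rosenbaum (1996) and Imbens and Rosenbaum (2005) gave randomization intervals that are exact at any instrument strength, under a model of constant effects. Keele et al. (2017) treated binary outcomes. For the average of heterogeneous complier effects, Kang et al. (2018) and Aronow et al. (2024) obtained asymptotic guarantees.

A separate literature gives exact inference for quantiles of individual effects. It includes Caughey et al. (2023), Su and Li (2024), Chen and Li (2024), Kim et al. (2026) and Du and Li (2026). The target group there, such as all units or one arm, has a known size. To our knowledge, an exact simultaneous band for compliers has not been available, and the best attainable accuracy has not been determined.

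### 1.4. Our contributions

First, we give such a band (Theorem 2). It uses only randomization, monotonicity and the exclusion restriction. As in Rigdon and Hudgens (2015) and Chen and Li (2024), we infer what is missing from each arm and then combine the two inferences. Here the combination is done on tables of counts, so that the number of compliers and the number who benefit are bounded jointly.

Second, we bound the distance from the band to the sharp bound in every finite population (Theorem 3), and we prove matching minimax lower bounds (Theorem 4).

Third, we study instruments that move fewer than $\sqrt n$ units (Theorem 5). The answer differs sharply between one-sided and two-sided noncompliance.

Section 2 sets up the notation. Section 3 treats completely randomized experiments, and Section 4 treats sampled units with few compliers. Section 5 gives an illustration and Section 6 concludes. All proofs are in the supplementary material.

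## 2. Framework and Notation

### 2.1. Potential outcomes, assignment and compliance

There are $n$ units. In a completely randomized experiment (CRE), a simple random sample of $n_1$ units receives $Z_i=1$ and the other $n_0$ units receive $Z_i=0$. Write $p_z=n_z/n$. Throughout, $p>0$ is a fixed lower bound on $p_0$ and $p_1$.

Under assignment $z$, unit $i$ takes treatment $D_i(z)\in\{0,1\}$. We assume monotonicity, $D_i(1)\ge D_i(0)$. We also assume the exclusion restriction, so that the outcome $Y_i(d)\in\mathbb R$ depends only on the treatment $d$ that is taken. The *record* of unit $i$ under assignment $z$ is
$$W_i(z)=\big(D_i(z),\,Y_i(D_i(z))\big),$$
and we observe $Z_i$ and $W_i(Z_i)$.

A unit is a never-taker, a complier or an always-taker according as $(D_i(0),D_i(1))$ equals $(0,0)$, $(0,1)$ or $(1,1)$. A *population* is a fixed collection of potential treatments and outcomes that satisfies these assumptions.

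### 2.2. Distributions of individual effects among compliers

Let $m\ge1$ be the number of compliers and let $\tau_i=Y_i(1)-Y_i(0)$. For $c\in\mathbb R$ and $0<u\le 1$, define
$$m(c)=\#\{\text{compliers } i:\tau_i>c\},\qquad \pi(c)=\frac{m(c)}m,\qquad \tau(u)=\inf\{c:\pi(c)\le1-u\}.$$
Thus $\pi(0)$ is the share of compliers who benefit, and $\tau(1/2)$ is their median effect.

Fix $\alpha\in(0,1/2)$. A lower limit is *valid* if it is at most its target with probability at least $1-\alpha$ in every population with $m\ge 1$. A lower band for $\pi(\cdot)$ is valid if this holds simultaneously for all $c$. Upper limits follow by negating the outcomes, so we discuss only lower limits.

## 3. Completely randomized experiments with noncompliance

### 3.1. A reduction to existing approaches and its limitations

For fixed $c$, assignment changes the adjusted outcome $Y-cD$ by $\tau_i-c$ for a complier and by zero for any other unit. The methods for effect quantiles in Section 1.3 therefore give a lower limit for $m(c)$. Dividing by an upper limit for $m$, with a Bonferroni correction, gives a valid limit for $\pi(c)$.

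This reduction leaves two matters unsettled. The ranking of the adjusted potential outcomes changes with $c$, so simultaneous validity does not follow. It is also unclear how accurate the resulting ratio is, or how accurate any method could be.

### 3.2. Two-by-two tables and the sharp bound

Two thresholds $y,y'\in\mathbb R$ divide the possible records $(d,x)$ into four cells:

| | low outcome | high outcome |
|---|---|---|
| $d=0$ | $B_1:\ x\le y$ | $B_2:\ x>y$ |
| $d=1$ | $B_3:\ x\le y'$ | $B_4:\ x>y'$ |

Let $N_j(z)=\#\{i:W_i(z)\in B_j\}$, counting all $n$ units. Only compliers change their records with $z$. Hence
$$N_j(0)\ge N_j(1)\quad(j=1,2),\qquad N_j(1)\ge N_j(0)\quad(j=3,4).\tag{1}$$
For any array $N$ of this shape, put
$$
\begin{aligned}
A(N)&=\{N_1(0)+N_3(0)\}-\{N_1(1)+N_3(1)\},\\
M(N)&=\{N_3(1)+N_4(1)\}-\{N_3(0)+N_4(0)\}.
\end{aligned}
\tag{2}
$$
At the true array, $M(N)=m$, and $A(N)$ equals
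$$A(y,y')=\#\{\text{compliers}:Y_i(0)\le y\}-\#\{\text{compliers}:Y_i(1)\le y'\}.$$

The next result is Makarov's bound in the present notation. We state it as the benchmark for accuracy.

**Theorem 1.** For every $c$,
$$\pi(c)\ \ge\ L(c):=\max_y A(y,y+c)/m .$$
For each $c$, equality holds in some population with the same two multisets of records $\{W_i(0)\}$ and $\{W_i(1)\}$.

### 3.3. A simultaneous confidence band

Choose a number $h\ge1$ in advance, with $h=1$ as the default. Set $g(0)=0$ and, for $k>0$,
$$g(k)=\sqrt{k\lambda(k)},\qquad \lambda(k)=\log\frac{40\{|\log_2(k/h)|+2\}^2}{\alpha}.\tag{3}$$
Let $S(k)=Z_1+\dots+Z_k$, and let $\kappa$ be the $1-\alpha/8$ quantile of
$$\max_{1\le k\le n}\frac{|S(k)-p_1k|}{g(k)}.$$
The constant $\kappa$ does not depend on the population and can be computed by counting lattice paths. Lemma A1 shows that $\kappa\le1$, and all results below also hold with $\kappa$ replaced by $1$.

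Let $X_j(z)$ be the observed number of units in arm $z$ whose record lies in $B_j$. Let $I_j(z)$ be the convex hull of
$$\big\{k\in\{0,\dots,n\}:\ |X_j(z)-p_zk|\le\kappa g(k)\big\}.$$
Call a real array $N'$ *feasible* at $(y,y')$ if it satisfies (1) and
$$N'_j(z)\in I_j(z),\qquad \sum_{j=1}^4N'_j(z)=n,\qquad M(N')\ge1$$
for all $j$ and $z$. Define
$$\hat\pi(c)=\max_{y'-y\ge c}\ \ \min_{N'\text{ feasible at }(y,y')}\frac{\max\{A(N'),0\}}{M(N')},\qquad \hat\tau(u)=\inf\{c:\hat\pi(c)\le1-u\}.\tag{4}$$
A minimum over an empty set is taken to be $1$. In that case the data reject the assumptions of Section 2 at level $\alpha$.

The function $\hat\pi$ is nonincreasing. The thresholds generate at most $(n+1)^2$ observed tables, and each inner minimum is obtained from a linear-fractional program in eight variables. The whole band can therefore be computed in polynomial time.

**Theorem 2.** Under the CRE, for every population with $m\ge1$,
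$$\mathbb P\big\{\hat\pi(c)\le\pi(c)\text{ for all }c,\ \text{ and }\ \hat\tau(u)\le\tau(u)\text{ for all }u\big\}\ge1-\alpha .$$

The theorem allows ties and needs no lower bound on the compliance rate. Simultaneity comes from sorting outcomes separately within each value of $d$, because these orderings do not depend on $c$. The underlying use of hypergeometric counts for finite population quantiles is classical (Sedransk and Meyer 1978).

### 3.4. Accuracy of the band

Define
$$v(y,y')=\max_{z\in\{0,1\}}\Big\{n-\max_jN_j(z)\Big\},$$
the number of units outside the largest cell under the less favorable assignment. Let $v^*(c)$ be the smallest value of $v(y,y+c)$ among the maximizers $y$ in Theorem 1. Finally, put
$$r(v)=\sqrt{w\log\log(16w/h)},\qquad w=\max(v,h).$$

**Theorem 3.** For every $\eta\in(0,1)$ there is a constant $C$, depending only on $(p,\alpha,\eta)$, with the following property. In every population with $m\ge1$, with probability at least $1-\eta$,
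$$\hat\pi(c)\ \ge\ \max_y\frac{A(y,y+c)-C\,r\{v(y,y+c)\}}{m}\ \ge\ L(c)-\frac{C\,r\{v^*(c)\}}m\qquad\text{for all }c.$$

Three choices of $h$ are of interest.

- With $h=n$, the shortfall $L(c)-\hat\pi(c)$ is at most of order $\sqrt n/m$, uniformly in $c$. The band thus reaches the sharp bound asymptotically whenever $m/\sqrt n\to\infty$.
- With $h=v_0$, the shortfall is at most of order $\sqrt{v_0}/m$ at every $c$ with $v^*(c)\le v_0$.
- With $h=1$, the band attains the preceding rate for all $v_0$ at once, up to a factor of order $\sqrt{\log\log(16v_0)}$.

### 3.5. Optimality of the band

The following lower bounds apply to all procedures, including those that are randomized or use the unit labels.

**Theorem 4.** Consider the CRE.

(a) There are constants $c_0,K>0$, depending only on $p$, such that the following holds for all integers $K\le m_0\le v_0\le n$. For every valid lower limit $\tilde\pi$ for $\pi(0)$, some population with $m\ge m_0$ and $v^*(0)\le v_0$ has
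$$\mathbb P\Big\{L(0)-\tilde\pi\ge c_0\min\big(1,\sqrt{v_0}/m_0\big)\Big\}\ge0.9-\alpha .$$

(b) For all sufficiently large $\mu$, all $n\ge\mu^2$ and every valid band $\tilde\pi(\cdot)$, there are a population, a threshold $c$ and a number $w\in[\mu,\mu^2]$ such that $v^*(c)\le w$ and
$$\mathbb P\Big\{L(c)-\tilde\pi(c)\ge\frac{\sqrt{w\log\log w}}{17m}\Big\}\ge0.9-\alpha .$$

Theorems 3 and 4(a) identify $\min(1,\sqrt{v_0}/m_0)$ as the minimax rate of the shortfall. Part (b) shows that no single band attains this rate over all classes. The iterated logarithm paid by the default band is therefore necessary.

## 4. Sampling-based experiments with few compliers

Now suppose the units are drawn independently from a distribution that may depend on $n$, and are then assigned by a CRE. The target remains $\tau(u)$ among the sampled compliers.

Let $\mu=\mu_n\to\infty$ be the expected number of compliers. Let $F$ and $G$ be the outcome distribution functions of never-takers and always-takers, and let $H$ be that of $Y(1)$ among compliers. We assume that all three are continuous. The dependence between a complier's two potential outcomes is unrestricted.

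**Theorem 5.** Fix $u\in(0,1)$ and $0<\eta<\min(u,1-u)$, and let $t=t_n>0$. Let $\hat\tau$ be given by (4) with $h=1$, and let $\tilde\tau$ be any valid lower limit for $\tau(u)$.

In (a) and (b), suppose that there are no always-takers, that $\mu^2/n\to0$, and that compliers also have $Y(0)\sim F$.

(a) If $t\log\log\mu\to0$, then with probability tending to one,
$$\hat\tau(u)\ge H^{-1}(u-\eta)-F^{-1}(1-t\mu^2/n).$$

(b) If $t\to\infty$ and $t\mu^2<n$, then with probability at least $1-\alpha-o(1)$,
$$\tilde\tau\le H^{-1}(u+\eta)-F^{-1}(1-t\mu^2/n).$$

(c) Suppose instead that the expected numbers of never-takers and always-takers are $\nu_0$ and $\nu_1$, with no restriction on the compliers' outcomes. If $t\to\infty$ and $t\mu^2<\min(\nu_0,\nu_1)$, then with probability at least $1-\alpha-o(1)$,
$$\tilde\tau\le G^{-1}(t\mu^2/\nu_1)-F^{-1}(1-t\mu^2/\nu_0).$$

Parts (a) and (b) have a simple reading. A worst-case analysis in the style of Manski (1990) would place every complier's control outcome at the upper end of the support of $F$. A weak instrument allows that endpoint to be replaced by roughly the $1-\mu^2/n$ quantile of $F$. No valid method can use a substantially less extreme quantile.

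Part (c) shows that this gain is lost when both kinds of noncompliers greatly outnumber $\mu^2$. Its bound does not involve the compliers' outcomes, so it holds however large their effects are.

## 5. Illustration

Let $\mu=n^\gamma$ with $0<\gamma<1/2$, and suppose there are no always-takers. Let every unit have $Y(0)\sim N(0,1)$, and let every complier have effect $\delta_n$. The analyst does not know that the effect is constant. Put
$$b_n=\sqrt{2(1-2\gamma)\log n}.$$

Recall that $\Phi^{-1}(1-q)=\sqrt{2\log(1/q)}+o(1)$ as $q\to0$. Apply Theorem 5(a) with $t=1/\log n$ and Theorem 5(b) with $t=\log n$. For every $\epsilon>0$ and every valid limit $\tilde\tau$ for the median effect, we obtain
$$\mathbb P\{\hat\tau(1/2)\ge\delta_n-b_n-\epsilon\}\to1,\qquad \limsup_n\mathbb P\{\tilde\tau>\delta_n-b_n+\epsilon\}\le\alpha .$$
Our limit is thus optimal up to an additive $o(1)$, without knowledge of $\gamma$ or of normality.

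In particular, let $\delta_n=\sqrt{2\rho\log n}$. If $\rho>1-2\gamma$, our band establishes a positive median effect with probability tending to one. If $\rho<1-2\gamma$, no valid method does so with limiting probability above $\alpha$.

Now suppose that always-takers and never-takers each form a fixed positive fraction of the units, with standard normal outcomes. By Theorem 5(c), every valid limit is at most $-2b_n+o(1)$ with probability at least $1-\alpha-o(1)$, whatever the value of $\delta_n$.

## 6. Conclusion and discussion

The distribution of individual effects among compliers admits exact simultaneous inference without a model for the effects or restrictions on the outcomes. The attainable accuracy depends on the number of compliers and on the number of units outside a dominant cell.

Our optimality results in Section 3 concern rates, and we have not optimized the constants. In particular, the Bonferroni correction over eight orderings is conservative. Sharpness is meant pointwise in $c$ and relative to the marginal distributions of the records. Covariates could tighten this benchmark, and their optimal use with few compliers remains to be studied.

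---

# Supplementary Material

## A1. Auxiliary results

The first lemma combines the reverse martingale argument of Bardenet and Maillard (2015) with the dyadic blocking of Darling and Robbins (1967).

**Lemma A1.** Under the CRE, for any $\alpha\in(0,1)$ and $h\ge1$,
$$\mathbb P\{|S(k)-p_1k|>g(k)\text{ for some }1\le k\le n\}\le\alpha/8 .$$

*Proof.* By exchangeability, $S(k)/k$ is a reverse martingale. Hoeffding (1963, Theorem 4) showed that the expectation of a convex function of a sample sum is no larger without replacement than with replacement. Together with Hoeffding's lemma, this gives
$$\mathbb E\exp[s\{S(k)/k-p_1\}]\le \exp\{s^2/(8k)\}\qquad(s\in\mathbb R).$$
Doob's inequality, optimized over $s$, then yields
$$\mathbb P\Big\{\max_{k_0\le k\le n}|S(k)/k-p_1|\ge\epsilon\Big\}\le2e^{-2k_0\epsilon^2}.$$

For $j\in\mathbb Z$, consider the integers $k\in[1,n]$ with $h2^j\le k<h2^{j+1}$. They satisfy $\lambda(k)\ge\lambda_j:=\log\{40(|j|+1)^2/\alpha\}$. A crossing in this block implies
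$$|S(k)/k-p_1|\ge\{\lambda_j/(h2^{j+1})\}^{1/2}.$$
Taking $k_0=\lceil h2^j\rceil$, we see that such a crossing has probability at most $2e^{-\lambda_j}$. The sum over $j$ is $(\alpha/20)\sum_{j\in\mathbb Z}(|j|+1)^{-2}<2.3\alpha/20<\alpha/8$. ∎

**Lemma A2.** There is a constant $C_1=C_1(p,\alpha)$ with the following property. Suppose integers $k,k'\ge0$ and a number $x$ satisfy
$$k\le v,\qquad |x-p_zk|\le g(k),\qquad |x-p_zk'|\le g(k').$$
Then $|k-k'|\le C_1r(v)$.

*Proof.* The function $g$ is increasing, because for $k\ne h$ the derivative of $k\lambda(k)$ is at least $\log160-1/\log2>0$. Hence
$$|k-k'|\le2g(\max\{k,k'\})/p.\tag{A1}$$

Let $k_*$ be the largest integer $l\ge1$ with
$$l\le16p^{-2}\log\{40(\log_2l+2)^2/\alpha\}.$$
It is finite and depends only on $(p,\alpha)$. If $k'>\max(2v,h)$, then (A1) gives $k'/2\le2g(k')/p$, that is, $k'\le16\lambda(k')/p^2$. Since $k'>h\ge1$, we have $|\log_2(k'/h)|\le\log_2k'$, and so $k'\le k_*$.

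In all cases, therefore, $\max(k,k')\le\max(2,k_*)\,w$, where $w=\max(v,h)$. Substituting this bound into (A1) and using (3) proves the claim. ∎

In the lower bounds we use the standard inequalities
$$\mathrm{TV}(Q,P)\le\tfrac12\sqrt{\chi^2(Q,P)},\qquad 1+\chi^2\Big(\prod_iQ_i,\prod_iP_i\Big)\le\exp\Big\{\sum_i\chi^2(Q_i,P_i)\Big\}.\tag{A2}$$
We apply them conditionally on the assignment. The resulting bounds hold for every assignment, so they also hold for the joint law of the assignment and the records.

## A2. Proofs of theorems

### A2.1. Proof of Theorem 1

A complier with $Y_i(0)\le y$ and $\tau_i\le c$ has $Y_i(1)\le y+c$. Thus $A(y,y+c)\le m(c)$ for every $y$.

For attainment, form a bipartite graph on the $m$ control outcomes and the $m$ treated outcomes of the compliers. Join $Y_i(0)$ to $Y_j(1)$ when $Y_j(1)\le Y_i(0)+c$. By the deficiency form of Hall's theorem, a maximum matching leaves exactly
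$$\max_U\{|U|-|\mathcal N(U)|\}$$
control outcomes unmatched. Here $U$ ranges over sets of control outcomes and $\mathcal N(U)$ is the set of their neighbors.

If $y$ is the largest value in $U$, then $\mathcal N(U)$ consists of the treated outcomes that are at most $y+c$. We may therefore enlarge $U$ to all control outcomes that are at most $y$. The empty set corresponds to a very negative $y$. Hence the number left unmatched is at most $mL(c)$.

Pair the remaining outcomes arbitrarily and leave the noncompliers unchanged. The new population has the same multisets of records and has $m(c)\le mL(c)$. The first paragraph gives equality. ∎

### A2.2. Proof of Theorem 2

For each $(z,d)\in\{0,1\}^2$, define two orderings of the units. Both list the units with $D_i(z)=d$ first, one by increasing $Y_i(d)$ and the other by decreasing $Y_i(d)$. Ties and the remaining units are ordered by index. These eight orderings do not depend on the assignment. For all $y,y',j,z$, the set $\{i:W_i(z)\in B_j\}$ is an initial segment of one of them.

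Along each ordering, the partial sums of the assignments have the law of $S(\cdot)$. In any set of $k$ units, the counts in the two arms deviate from $p_0k$ and $p_1k$ by the same absolute amount. The definition of $\kappa$ and a union bound thus give, with probability at least $1-\alpha$,
$$|X_j(z)-p_zN_j(z)|\le\kappa g\{N_j(z)\}\qquad\text{for all }y,y',j,z.\tag{A3}$$

On this event the true array is feasible at every $(y,y')$. If $y'-y\ge c$, Theorem 1 shows that the inner minimum in (4) is at most
$$\max\{A(y,y'),0\}/m\le\pi(y'-y)\le\pi(c).$$
Hence $\hat\pi\le\pi$ everywhere. It follows that $\{c:\pi(c)\le1-u\}\subseteq\{c:\hat\pi(c)\le1-u\}$, and so $\hat\tau(u)\le\tau(u)$. ∎

### A2.3. Proof of Theorem 3

Let $\bar g\ge g$ be the boundary (3) with $\alpha$ replaced by $\min(\alpha,\eta)$. By Lemma A1 and the eight orderings, (A3) holds with $\bar g$ in place of $\kappa g$ with probability at least $1-\eta$. We work on this event.

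Fix $c$ and $y$, and put $y'=y+c$. Let $\Delta=C_1r\{v(y,y')\}$, where $C_1$ is the constant of Lemma A2 for $\bar g$. Let $N'$ be feasible at $(y,y')$.

For each $z$, choose a cell with the largest true count. Each of the other three cells has $N_j(z)\le v(y,y')$. Since $\kappa g\le\bar g$, Lemma A2 places both endpoints of $I_j(z)$ within $\Delta$ of $N_j(z)$. Thus $|N'_j(z)-N_j(z)|\le\Delta$ for these three cells.

For any pair of cells, either the pair or its complement avoids the chosen cell. Both arrays sum to $n$, so their sums over any pair differ by at most $2\Delta$. Writing $A=A(y,y')$, we obtain from (2) that
$$|A(N')-A|\le4\Delta,\qquad |M(N')-m|\le4\Delta .$$

If $A\ge4\Delta$, then, because $A\le m$,
$$\frac{A(N')}{M(N')}\ge\frac{A-4\Delta}{m+4\Delta}=\frac Am-\frac{4\Delta(A+m)}{m(m+4\Delta)}\ge\frac{A-8\Delta}m .$$
If $A<4\Delta$, or if no array is feasible, the inner minimum in (4) is trivially at least $(A-8\Delta)/m$.

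Maximizing over $y$ gives the first inequality with $C=8C_1$. Choosing the $y$ that defines $v^*(c)$ gives the second. ∎

### A2.4. Proof of Theorem 4(a)

We use random populations with no always-takers, in which $Y_i(1)=0$ and $Y_i(0)\in\{-1,1\}$. All units outside a fixed block of at most $v_0$ units are never-takers with outcome $-1$.

In such a population, $\pi(0)$ is the share of compliers with $Y_i(0)=-1$, and $A(-1,-1)=m(0)$. Hence $L(0)=\pi(0)$. At these thresholds, every unit outside the block lies in $B_1$ under both assignments, so $v^*(0)\le v_0$.

It suffices to prove the probability bound, jointly with the event $m\ge m_0$, on average over such populations.

*Case 1: $v_0\ge10^6m_0$.* Take a block of $v_0$ units, and put
$$q=2m_0/v_0,\qquad \theta=\min\{1/2,\ \sqrt{v_0}/(40m_0)\}.$$
Under $Q_s$, for $s\in\{0,\theta\}$, the units in the block are independent. Each is a complier with probability $q$ and a never-taker otherwise. The probability of $Y_i(0)=-1$ is $1/2$ for a never-taker and $1/2+s$ for a complier.

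The law of a record in arm $1$ does not depend on $s$. A block unit in arm $0$ shows the outcome $-1$ with probability $1/2+qs$. Since $4q^2\theta^2v_0\le0.01$, (A2) bounds the total variation distance between the two laws of the data by $0.06$.

By Chebyshev's inequality, for $m_0\ge10^4$,
$$Q_s\{m<m_0\ \text{ or }\ |\pi(0)-1/2-s|\ge\theta/4\}\le\frac2{m_0}+\frac4{m_0\theta^2}\le0.01 .$$
Validity now gives $Q_0(\tilde\pi\le1/2+\theta/4)\ge0.99-\alpha$. The same event has $Q_\theta$-probability at least $0.93-\alpha$. Therefore, with $Q_\theta$-probability at least $0.92-\alpha$, we have $m\ge m_0$ and
$$L(0)-\tilde\pi\ge\theta/2\ge\min(1,\sqrt{v_0}/m_0)/80 .$$

*Case 2: $v_0<10^6m_0$.* Let the block consist of exactly $m_0$ compliers whose control outcomes are independent fair signs. Let $T$ be the number of them in arm $1$. If $K$ is large enough in terms of $p$, Chebyshev's inequality gives $T\ge pm_0/2\ge10^4$ with probability at least $0.99$.

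Given the data and any auxiliary randomness, $m_0\pi(0)$ is a known integer plus a $\mathrm{Binomial}(T,1/2)$ variable. The point probabilities of this variable are at most $T^{-1/2}$. Put $\delta=0.05\sqrt{pm_0/2}$. On the event above, the conditional probability that $m_0\pi(0)\in[m_0\tilde\pi,\ m_0\tilde\pi+\delta)$ is at most $(\delta+1)/\sqrt T\le0.06$.

Together with validity, this gives $L(0)-\tilde\pi\ge\delta/m_0$ with probability at least $0.93-\alpha$. Since $v_0<10^6m_0$, we have $\delta\ge c_0\sqrt{v_0}$ for a constant $c_0$ depending only on $p$. ∎

### A2.5. Proof of Theorem 4(b)

We average over alternatives at many scales, a standard device in multiscale testing (see, e.g., Dümbgen and Spokoiny 2001). All limits below are as $\mu\to\infty$, uniformly in $n\ge\mu^2$.

Let $J=\lfloor\frac14\log_2\mu\rfloor$. For $1\le j\le J$, put
$$v_j=4^j\lceil\mu^{5/4}\rceil,\qquad s_j=\sqrt{v_j(\log J)/8},\qquad c_j=2j .$$
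For large $\mu$ we have $\sum_jv_j\le\mu^2$ and $\mu^{5/8}\le s_j\le\mu/2$.

Take disjoint blocks of sizes $v_1,\dots,v_J$. All other units are never-takers with outcome $-2J-2$. Under $Q_0$ the units are independent. A unit in block $j$ is a complier with probability $\mu/v_j$ and a never-taker otherwise. It has $Y_i(1)=0$, and its control outcome is $-2j-1$ or $-2j$ with equal probabilities. The law $Q_j$ differs from $Q_0$ only in that a complier in block $j$ has control outcome $-2j-1$ with probability $1/2+s_j/\mu$.

*The data do not distinguish the laws.* Given the assignment, the likelihood ratios of the data under $Q_1,\dots,Q_J$ relative to $Q_0$ involve disjoint blocks. Under $Q_0$ they are therefore independent with mean one. By (A2), each has second moment at most $\exp(4s_j^2/v_j)=\sqrt J$. Their average has variance at most $J^{-1/2}$. The total variation distance between the laws of the data under $Q_0$ and under $J^{-1}\sum_jQ_j$ thus tends to zero.

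*The targets differ.* Under each law, $m$ and the $m(c_j)$ are sums of independent indicators, with variances at most $J\mu$. By Chebyshev's inequality, all $J+1$ counts are within $\mu^{3/5}$ of their means with probability $1-o(1)$. The mean of $m$ is $J\mu$. The mean of $m(c_j)$ is $(J-j+1/2)\mu$ under $Q_0$, and it is larger by $s_j$ under $Q_j$.

Put $\pi_j=(J-j+1/2)/J$. Since $\mu^{3/5}=o(s_1)$, each of the following holds with probability $1-o(1)$, uniformly in $j$:
$$
\begin{aligned}
&\text{under }Q_0:&&\pi(c_i)\le\pi_i+s_i/(3J\mu)\ \text{ for all } i;\\
&\text{under }Q_j:&&\pi(c_j)\ge\pi_j+2s_j/(3J\mu)\ \text{ and }\ \tfrac34J\mu\le m\le\tfrac23v_j .
\end{aligned}
$$

*Conclusion.* By validity, the event that $\tilde\pi(c_i)\le\pi_i+s_i/(3J\mu)$ for all $i$ has $Q_0$-probability at least $1-\alpha-o(1)$. This event depends only on the data and any auxiliary randomness, so the same bound holds under some $Q_j$. Under that law, with probability at least $1-\alpha-o(1)$, we have $m\le 2v_j/3$ and
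$$\pi(c_j)-\tilde\pi(c_j)\ge s_j/(3J\mu)\ge s_j/(4m).$$

At $(y,y')=(-2j-1,-1)$ we have $A(y,y')=m(c_j)$, so $L(c_j)=\pi(c_j)$. At these thresholds, every unit outside $B_1$ is a complier or belongs to one of the first $j$ blocks. Therefore
$$v^*(c_j)\le\tfrac43v_j+m\le w:=2v_j .$$
Finally, $w\in[\mu,\mu^2]$, $s_j/4=\sqrt{w\log J}/16$, and $\log J/\log\log w\to1$. The claimed bound thus holds on average under $Q_j$, and hence for some fixed population. ∎

### A2.6. Proof of Theorem 5

**(a)** Put $y=F^{-1}(1-t\mu^2/n)$, $y'=H^{-1}(u-\eta)$ and $c=y'-y$. We have $m/\mu\to1$ in probability. Among compliers, the share with $Y_i(0)\le y$ tends to one and the share with $Y_i(1)\le y'$ tends to $u-\eta$. Thus $A(y,y')/m\to1-u+\eta$ in probability.

Every unit outside $B_1$ is a complier or has $Y_i(0)>y$. Hence $v(y,y')=O_{\mathbb P}(\mu+t\mu^2)$. Because $t\log\log\mu\to0$, it follows that $r\{v(y,y')\}/m\to0$ in probability.

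Apply Theorem 3 conditionally on the population, with an arbitrarily small error probability. This shows that $\hat\pi(c)>1-u$ with probability tending to one. Since $\hat\pi$ is nonincreasing, that event implies $\hat\tau(u)\ge c$.

**(b)** Put $q=t\mu^2/n$ and $y=F^{-1}(1-q)$. Modify the model by drawing each complier's $Y(0)$ from $F$ conditioned on $(y,\infty)$, independently of $Y(1)\sim H$.

Records in arm $1$ keep their law. For a record in arm $0$, the $\chi^2$ divergence from the original law is $(\mu/n)^2(1/q-1)\le1/(nt)$. By (A2), the total variation distance between the two laws of the data tends to zero.

In the modified model, every complier has $\tau_i<Y_i(1)-y$. Therefore $\tau(u)\le H^{-1}(u+\eta)-y$ with probability tending to one. Validity gives the stated bound under the modified model, and the total variation bound transfers it to the original model.

**(c)** Put $y=F^{-1}(1-t\mu^2/\nu_0)$, $y'=G^{-1}(t\mu^2/\nu_1)$ and $\mu'=t^{1/4}\mu$. Modify the model by turning each never-taker with $Y(0)>y$ into a complier with probability $\mu'/(t\mu^2)$. Draw each new complier's $Y(1)$ from $G$ conditioned on $(-\infty,y']$.

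Records in arm $0$ keep their law. In arm $1$, mass $\mu'/n$ is removed proportionally from the upper tail of the never-takers and added proportionally to the lower tail of the always-takers. Each of these tails has mass $t\mu^2/n$ under the original law. The $\chi^2$ divergence for one record is therefore at most
$$\frac{2(\mu'/n)^2}{t\mu^2/n}=\frac{2}{n\sqrt t}.$$
By (A2), the total variation distance between the two laws of the data again tends to zero.

Since $\mu'/\mu\to\infty$, the new compliers form a share of all compliers that tends to one in probability. Each of them has an effect below $y'-y$. Hence $\tau(u)\le y'-y$ with probability tending to one in the modified model. Validity and the total variation bound complete the proof. ∎
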